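# The homology of Newton basins for systems of quadratic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roeder studied the first homology of Newton basins for a degenerate one-parameter family of pairs of conics. We treat all systems of $n$ quadratic equations in $\mathbb C^n$ with $2^n$ roots. The first Betti number of a basin is zero or infinite. It is infinite at every root where the Jacobian determinant does not have maximal modulus. In Roeder's family, every basin is either a topological ball or has infinite first Betti number. Balls occur for all his real parameters, which settles an existence question he left open. We also prove results on basins with the points of indeterminacy blown up.

## 1. Introduction

A *quadratic system* is a map $F:\mathbb C^n\to\mathbb C^n$, $n\ge2$, whose components have degree two and have exactly $2^n$ common zeros in $\mathbb P^n$, all in $\mathbb C^n$. Put $J=\det DF$ and $N(p)=p-DF(p)^{-1}F(p)$.

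The *basin* $\mathcal A(r)\subset\mathbb C^n$ of a root $r$ is the open set of points whose Newton iterates are all defined and converge to $r$. The *blown-up basin* $\widehat{\mathcal A}(r)$, defined in §3, also allows orbits to pass through points of indeterminacy. We write $b_j=\dim H_j(\,\cdot\,;\mathbb Q)$.

### Previous results

For $n=2$, Hubbard and Papadopol [HP] proved that the basins are connected and, after blowing up, Stein. They also showed that the critical values of $N$ form the two parabolas $C_1,C_2$ through the four roots.

Roeder [R] considered the system $x(1-x)=y^2+Bxy-y=0$ with $|1-B|>1$. Here one parabola is a pair of parallel lines; call the other one $C$. His main theorem has two parts.

* **(R1)** The closures of the blown-up basins of the two roots $r_1,r_2$ on $x=0$ have infinitely generated $H_1$.
* **(R2)** For the two roots $r_3,r_4$ on $x=1$, the closures of the basins have infinitely generated $H_1$ if $C$ meets the separatrix $W_1$ between them, and trivial $H_1$ otherwise.

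He obtains statements about open basins only when the separatrices are smooth. He leaves open whether $C\cap W_1=\emptyset$ ever occurs [R, §§2, 6].

Hruska and Roeder [HR] and Roeder [Ro] later proved related dichotomies for polynomial skew products of $\mathbb P^2$. These maps have no points of indeterminacy, so those results do not apply to $N$. I know of no earlier result on $H_1$ of the basins for two general conics, or for $n>2$.

### New results

**Theorem A.** *Let $r$ be a root of a quadratic system in $\mathbb C^n$.*

1. *$\mathcal A(r)$ is connected, and $b_1(\mathcal A(r))$ is $0$ or $\infty$.*
2. *Let $\varphi:\overline{\mathbb D}\to\mathbb C^n$ be continuous, and holomorphic on $\mathbb D$. If $\varphi(\partial\mathbb D)\subset\mathcal A(r)$ but $\varphi(\mathbb D)\not\subset\mathcal A(r)$, then $\varphi|_{\partial\mathbb D}$ has infinite order in $H_1(\mathcal A(r);\mathbb Z)$.*
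3. *If $|J(r)|<|J(r')|$ for some root $r'$, then $b_1(\mathcal A(r))=\infty$.*
4. *For an open dense set of systems, at least $2^n-1$ basins have $b_1=\infty$. For a nonempty open set of systems, all $2^n$ do.*

Part 2 answers the question that motivates [R] (its Figure 1): a loop around a "bubble" in a complex slice is nontrivial in the whole basin.

The next theorem extends the critical-parabola criterion to every pair of conics.

**Theorem B.** *Let $n=2$. Either $b_1(\mathcal A(r))=\infty$, or all of the following hold:*

* *$\mathcal A(r)$ has the rational homology of a point;*
* *$\widehat{\mathcal A}(r)=\mathcal A(r)$;*
* *each of $C_1,C_2$ meets $\mathcal A(r)$ in a single disc.*

We write Roeder's family as
$$F_\lambda=(x^2-1,\ y^2-g(x)),\qquad g(x)=\tfrac{1+\lambda}2+\tfrac{1-\lambda}2\,x,\qquad\lambda\ne0 .$$
Let $\mathcal A_\lambda$ be the basin of $(1,1)$. The coordinates $(1-2x,\ 2y+Bx-1)$ and the obvious symmetries show that the basins of $r_1,r_2$ correspond to $\lambda=(1-B)^2$. The basins of $r_3,r_4$ correspond to $\lambda=(1-B)^{-2}$. The parabola $C$ is $y^2=g(x)$.

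Since $J=4xy$, Theorem A(3) gives $b_1(\mathcal A_\lambda)=\infty$ for every $|\lambda|>1$. For the other parameters we prove the following.

**Theorem C.** *Let $0<|\lambda|\le1$. Let $C^+$ be the component of $C\cap\{\operatorname{Re}x>0\}$ through $(1,1)$.*

1. *If $C^+\subset\mathcal A_\lambda$, then $\mathcal A_\lambda$ is homeomorphic to $\mathbb R^4$. Otherwise $b_1(\mathcal A_\lambda)=\infty$.*
2. *If $(1-\lambda)/4$ is outside the Mandelbrot set, the second alternative holds.*
3. *If $0<\lambda<1$, the first alternative holds.*

The condition $C^+\subset\mathcal A_\lambda$ is Roeder's condition $C\cap W_1=\emptyset$. Part 1 gives the dichotomy (R2) for open basins, with stronger conclusions and no smoothness hypothesis. It also covers the excluded circle $|1-B|=1$. Part 3 settles his existence question: $C\cap W_1=\emptyset$ for every real $B<0$ or $B>2$.

**Theorem D.** *Let $n=2$.*

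1. *Each of $b_1(\widehat{\mathcal A}(r))$ and $b_2(\widehat{\mathcal A}(r))$ is $0$ or $\infty$.*
2. *Suppose the roots form a convex quadrilateral in $\mathbb R^2$ with no parallel sides. Then at least three of the four blown-up basins have infinitely generated $H_1\oplus H_2$, with integer coefficients.*
3. *Suppose $|\lambda|>1$, and either $\lambda\in\mathbb R$ or $|\lambda+1|\le2$. Then $b_1(\widehat{\mathcal A}_\lambda)=\infty$.*

### A gap in the proof of (R1)

In §8.7 of the arXiv version of [R], a Mayer–Vietoris sequence is split into even and odd parts under a symmetry $\tau$. The connecting map $\partial$ is taken to preserve parity. But $\tau$ exchanges the two pieces, so $\partial\tau_*=-\tau_*\partial$, as that section itself proves. The odd classes that die therefore come from *even* classes, and the argument does not control those.

No theorem of [R] is used below. For the basins in $\mathbb C^2$, Theorem A(3) gives infinite rank for all $B$ with $|1-B|>1$. For the open blown-up basins I obtain it only in the range of Theorem D(3). I make no claim about closures.

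## 2. Proof of Theorem A

Let $Q$ be the homogeneous quadratic part of $F$. Since $Q^{-1}(0)=\{0\}$, the map $Q$ is proper with finite fibres. Call $(p,p')$ a *step* if $F(p)+DF(p)(p'-p)=0$. When $J(p)\neq0$, this says $p'=N(p)$. By Taylor's formula, the condition is equivalent to
$$Q(p-p')=F(p'). \tag{1}$$
In particular, the only predecessor of a root is the root itself. For $n=2$, this description of inverse images and the invariant lines used below go back to [HP].

The projection $(p,p')\mapsto p'$ from the variety of steps is finite. So the set $E$ of points having a predecessor on $\{J=0\}$ is algebraic, and $r\notin E$. Let $Z$ be the union of $E$ with the preimage under $F$ of the critical values of $Q$. This is a proper algebraic subset, and the projection is an unbranched covering over its complement.

Fix a ball $U_0$ centred at $r$ on which $J\ne0$ and $\|N(p)-r\|\le\frac12\|p-r\|$. Write $\mathcal A=\mathcal A(r)$ and $\mathcal A^k=\{p\in\mathcal A:N^k(p)\in U_0\}$.

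**Part 1.** Consider a path in $\mathcal A^k$ that ends at $r$ and otherwise avoids $Z$. It lifts to $\mathcal A^{k+1}$ from any predecessor of its initial point. By (1), the lift also ends at $r$. Since $Z$ has real codimension at least two and $N^{-1}(Z)$ is nowhere dense, induction shows that each $\mathcal A^k$ is connected.

Every loop based at $r$ is homotopic to one that avoids $Z$ except at its ends. Such a loop lifts to a loop. Hence $N_*$ is surjective on $H_1(\mathcal A;\mathbb Q)$.

On the other hand, every compact subset of $\mathcal A$ is mapped into $U_0$ by some iterate. So every class is killed by a power of $N_*$. A finite-dimensional space with a surjective nilpotent endomorphism is zero. This proves Part 1.

**Part 2.** Suppose no function $J\circ N^k\circ\varphi$ vanishes. Then all the maps $N^k\circ\varphi$ are holomorphic on $\mathbb D$ and converge to $r$ uniformly on $\partial\mathbb D$. The maximum principle gives $\varphi(\mathbb D)\subset\mathcal A$, contrary to hypothesis.

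So there is a least $k$ for which $J\circ N^k\circ\varphi$ has a zero. By minimality this function is holomorphic on $\mathbb D$, so its winding number on $\partial\mathbb D$ is positive. Since $J\circ N^k$ maps $\mathcal A$ to $\mathbb C^*$, Part 2 follows. We have also shown:
$$J\text{ has nonzero winding number along some loop in }\mathcal A. \tag{$*$}$$

**Part 3.** Put $m=(r+r')/2$ and $v=(r-r')/2$. Then
$$F(m+tv)=(t^2-1)Q(v). \tag{2}$$
By (1), the map $t\mapsto\frac12(t+1/t)$ gives steps along this line. Its iterates converge to $1$ when $\operatorname{Re}t>0$.

The polynomial $j(t)=J(m+tv)$ satisfies $0<|j(1)|<|j(-1)|$. Factoring it, we find a zero $t_0$ with $|1-t_0|<|1+t_0|$, that is, with $\operatorname{Re}t_0>0$. Then $m+t_0v\notin\mathcal A$.

For $\operatorname{Re}t>0$ we have $m+tv\in\mathcal A$ unless the orbit of $t$ meets a zero of $j$. This excludes only countably many $t$. So some small circle about $t_0$ maps into $\mathcal A$. Now apply Parts 2 and 1.

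**Part 4.** The triples $(F,r,r')$ with $r\ne r'$ roots of $F$ form a finite covering of the space of quadratic systems. This covering is connected, because it is Zariski open in a vector bundle over the space of pairs of distinct points.

The holomorphic function $J(r)/J(r')$ on it is nonconstant, as the systems
$$(F_\lambda,\ x_3^2-1,\ \dots,\ x_n^2-1) \tag{3}$$
show. Hence, for an open dense set of systems, the numbers $|J(r)|$ are pairwise distinct. Part 3 then applies to all roots but one. The second assertion of Part 4 is proved at the end of §4. ∎

## 3. Two conics: Theorems B, D(1) and D(2)

Let $n=2$. A degree-two self-map of $\mathbb P^1$ has two distinct critical points. So, after an affine change of variables and a linear change of equations,
$$F_1=x^2-\alpha y-a,\qquad F_2=y^2-\beta x-b,\qquad C_i=\{F_i=0\}.$$
Each $C_i$ is a parabola or a pair of parallel lines. A *chain* is a sequence $p_k=(x_k,y_k)$, $k\ge0$, of consecutive steps:
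$$(x_k-x_{k+1})^2=F_1(p_{k+1}),\qquad (y_k-y_{k+1})^2=F_2(p_{k+1}). \tag{4}$$

Let $U_k$ be the set of chains with $p_k\in U_0$. Such a chain is determined by $(p_0,\dots,p_k)$. So $U_k$ is a closed two-dimensional analytic subset of $\mathbb C^{2k}\times U_0$, and it is Stein and semialgebraic. It is open in $U_{k+1}$. We define
$$\widehat{\mathcal A}=\bigcup_kU_k .$$
This space contains $\mathcal A$, and $N$ extends to it as the shift.

In Roeder's family, over $\operatorname{Re}x>0$, the variety of steps is an affine part of the blow-up at the points of indeterminacy. For his generic parameters, no iterated preimage of these points lies on $C$. Longer chains then simply blow up those preimages, so $\widehat{\mathcal A}_\lambda$ is his open blown-up basin.

The space $\widehat{\mathcal A}$ carries two commuting involutions,
$$\sigma_1:x_0\mapsto2x_1-x_0,\qquad\sigma_2:y_0\mapsto2y_1-y_0 .$$
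The shift $U_{k+1}\to U_k$ is the quotient by the group they generate.

We use the following standard facts. All spaces to which we apply them are finite-dimensional, metrizable and locally contractible.

* **(T)** The quotient map of a finite group action is surjective on rational homology [Br, Ch. III].
* **(S1)** For an involution of $X$ with quotient $Y$ and fixed set $K$, there is an exact sequence $H_j(Y,K)\oplus H_j(K)\to H_j(X)\to H_j(Y,K)$ with $\mathbb F_2$ coefficients [Br, Ch. III].
* **(S2)** If $X$ is $\mathbb F_2$-acyclic, so are $K$ and $Y$ [Br, Ch. III].
* **(St)** A two-dimensional Stein space has torsion-free $H_2(\,\cdot\,;\mathbb Z)$ and no homology in higher degrees [Na].

**Proof of Theorem B.** By Theorem A(1), we may assume $b_1(\mathcal A)=0$.

*Step 1: $\widehat{\mathcal A}=\mathcal A$.* Otherwise there is a step $(p,p')$ with $J(p)=0$ and $p'\in\mathcal A$. Choose $v$ so that $p'+t^2v\in\mathcal A\setminus E$ for small $t\neq0$. The functions $F_i(p'+t^2v)$ have holomorphic square roots near $t=0$. So (4) gives a holomorphic family of predecessors $p(t)$ with $p(0)=p$. Then $p(t)\in\mathcal A$ for $t\ne0$, while $p(0)\notin\mathcal A$. This contradicts Theorem A(2).

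*Step 2: the components of $C_i\cap U_k$ are discs.* A Jordan curve in $C_i\cap U_k$ bounds a disc in $C_i$. By Theorem A(2), the disc lies in $\mathcal A$. By the maximum principle for $N^k-r$, it lies in $U_k$.

*Step 3: $H_j(U_k;\mathbb F_2)=0$ for $j\ge2$.* We pass from $U_k$ to $U_{k+1}$ by adjoining $\sqrt{F_1}$ and then $\sqrt{F_2}$. The first branch set is $C_1\cap U_k$, a disjoint union of discs. The second is a double cover of $C_2\cap U_k$, branched only at the simple zero $r$ of $F_1$. It too is a disjoint union of discs. Apply (S1) twice and use induction.

*Step 4.* Each $U_k$ has finitely generated homology, so Step 3 also holds over $\mathbb Q$. Passing to the union, $\mathcal A$ is rationally acyclic and $H_j(\mathcal A;\mathbb F_2)=0$ for $j\ge2$. Thus $H_1(\mathcal A;\mathbb Z)$ is a torsion group without 2-torsion, and $\mathcal A$ is $\mathbb F_2$-acyclic.

By (S2), the space $\operatorname{Fix}(\sigma_1)/\sigma_2\cong C_1\cap\mathcal A$ is connected. By Step 2 it is a disc. The same argument applies to $C_2$. ∎

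**Proof of Theorem D(1).** Continuous functions on an interval have continuous square roots, so paths lift under the shift. Also, $r$ has only one preimage. As in §2, it follows that $\widehat{\mathcal A}$ is connected and that $N_*$ is onto on $H_1(\widehat{\mathcal A};\mathbb Z)$. By (T), $N_*$ is onto on $H_2(\widehat{\mathcal A};\mathbb Q)$. Every class of positive degree is killed by a power of $N_*$, and the result follows. ∎

Together with (St), this argument also proves:
$$\text{if }H_1(\widehat{\mathcal A};\mathbb Z)\text{ and }H_2(\widehat{\mathcal A};\mathbb Z)\text{ are finitely generated, then }\widehat{\mathcal A}\text{ is acyclic.}\tag{5}$$

**Lemma 1.** *Suppose $\alpha\ne0$, and parametrize $C_1$ by $x$. Let the roots $r,r'$ have parameters $t,t'$ with $|t|<|t'|$. Then the point of $C_1$ with parameter $-(t+t')/2$ starts a chain converging to $r$. The chain is real if $r$ and $r'$ are real.*

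*Proof.* Take $m,v$ as in (2), and put $q(s)=(m_1+sv_1,\ m_2+v_2/s)$. By (2) and (4), the point $q(s)$ steps to $m+\frac12(s+1/s)v$. If $\operatorname{Re}s>0$, the chain continues along the line to $r$.

Equation (2) gives $\alpha v_2=2m_1v_1$, and hence
$$F_1(q(s))=(s^2-1)\,v_1\,(v_1+2m_1/s).$$
Take $s=-2m_1/v_1$. Then $q(s)$ lies on $C_1$ and has parameter $-m_1$. Finally, $\operatorname{Re}s>0$ because $|m_1+v_1|<|m_1-v_1|$. ∎

**Proof of Theorem D(2).** Take the diagonals of the quadrilateral as coordinate axes. By convexity, after a real rescaling, the quadratic parts of the pencil are spanned by $uv$ and $u^2+v^2$. They are therefore spanned by $(u\pm v)^2$, so the normal form can be taken real. Since no sides are parallel, $\alpha\ne0$.

On $C_1$, the function $\alpha^2F_2$ is a monic quartic $P(x)$ with roots $t_1<t_2<t_3<t_4$ of sum zero. Let $r_i$ be the corresponding roots of $F$. The chord $r_ir_j$ has slope $(t_i+t_j)/\alpha$, so $t_i+t_j\ne0$. Replacing $x$ by $-x$ if necessary, assume $t_1+t_4>0$.

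For $\{i,j,k,l\}=\{1,2,3,4\}$ we have
$$P'\!\left(-\tfrac{t_i+t_j}2\right)=\tfrac12(t_i+t_j)(t_k-t_l)^2 .$$
Let $(i,j)$ be one of $(1,4),(2,1),(3,4)$. In each case $|t_i|<|t_j|$, and the displayed number has sign opposite to $P'(t_i)$.

Suppose $\widehat{\mathcal A}(r_i)$ has finitely generated $H_1$ and $H_2$. By (5) and (S2), the space $\operatorname{Fix}(\sigma_1)/\sigma_2$ of chains starting on $C_1$ is $\mathbb F_2$-acyclic. Applying (S2) to complex conjugation shows that the real chains in this space form a connected set.

Their initial parameters thus fill an interval. It contains $t_i$ and, by Lemma 1, $-(t_i+t_j)/2$. So it contains a zero of $P'$. At that point $F_1=0$, $F_2\ne0$, and $dF_2$ is a multiple of $dF_1$. No step starts at such a point, a contradiction. ∎

## 4. Roeder's family: Theorem C(1) and C(2)

For $F_\lambda$, write $g_k=g(x_k)$. Equations (4) become
$$x_{k+1}=\tfrac12(x_k+1/x_k),\qquad 2y_ky_{k+1}=y_k^2+g_{k+1}. \tag{6}$$
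Every chain converging to $(1,\pm1)$ lies over $\operatorname{Re}x>0$. The coordinate $z=(x-1)/(x+1)$ maps this half-plane onto $\mathbb D$. In it, $z_{k+1}=z_k^2$ and $g=(1-\lambda z)/(1-z)$.

**Lemma 2.** *Let $\sigma$ be an involution of a connected, locally path connected space. Let $\Phi$ be a continuous map from this space to $\mathbb C^*$ with $\Phi\circ\sigma=1/\Phi$. If $\Phi$ takes both values $1$ and $-1$ on $\operatorname{Fix}\sigma$, then it has nonzero winding number along some loop.*

*Proof.* Otherwise $\Phi=e^f$, with $f$ continuous and zero at a fixed point where $\Phi=1$. The function $f+f\circ\sigma$ takes values in $2\pi i\mathbb Z$, so it vanishes identically. Hence $f=0$ at every fixed point, a contradiction. ∎

For the rest of this section let $0<|\lambda|\le1$. Then $g$ has no zero on $\mathbb D$, and $N$ is a holomorphic self-map of $\mathbb D\times\mathbb P^1$. Its fibrewise critical values are the graphs $C^\pm=\{y=\pm\sqrt g\}$, where $\sqrt g=1$ at $z=0$. Let $\mathcal A^\pm$ be the basins of $(1,\pm1)$. They are exchanged by $y\mapsto-y$.

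**Lemma 3.** *A connected complex submanifold of $\mathbb D\times\mathbb P^1$ that meets $\mathcal A^+$ and misses $\mathcal A^-$ lies in $\mathcal A^+$.*

*Proof.* Locally $z_k\to0$ uniformly. So, locally and for large $k$, the functions $y_k$ omit a fixed disc about $-1$. They form a normal family by Montel's theorem. They converge to $1$ on a nonempty open set, hence everywhere. ∎

**Proof of C(1).** Suppose $C^+\subset\mathcal A^+$. We use a holomorphic motion, as in [Ro].

The increasing sets $N^{-k}(\mathbb D\times\{\infty\})$ miss $\mathcal A^\pm$, and hence miss $C^\pm$. By induction, each is a disjoint union of holomorphic graphs over $\mathbb D$. Together they define a holomorphic motion of a dense subset of the circle $i\mathbb R\cup\{\infty\}$ in the fibre $z=0$.

By Słodkowski's theorem [Sl], a holomorphic motion over $\mathbb D$ of a subset of $\mathbb P^1$ extends to all of $\mathbb P^1$. So the closure of the union of the graphs divides $\mathbb D\times\mathbb P^1$ into two components $O^\pm$, each homeomorphic to $\mathbb D\times\mathbb D$. The basins are open and connected, so $\mathcal A^\pm\subset O^\pm$. Lemma 3 gives $O^+=\mathcal A^+$.

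Now suppose $C^+\not\subset\mathcal A^+$. By Lemma 3, $C^+$ meets $\mathcal A^-$. By symmetry there is a point $p_1\in C^-\cap\mathcal A^+$.

On $\mathcal A^+$ put $\Phi=y_0/\sqrt{g_1}$. The involution $\sigma_2$ is $y_0\mapsto g_1/y_0$, so it preserves $\mathcal A^+$ and inverts $\Phi$. It fixes the root, where $\Phi=1$. It also fixes the predecessors of $p_1$, where $\Phi=-1$.

By Lemma 2, $\Phi$ has nonzero winding number along a loop. Since $x$ and $\sqrt{g_1}$ have logarithms, the same is true of $J=4xy$. Thus $(*)$ holds, and $b_1(\mathcal A^+)=\infty$ by Theorem A(1). ∎

**A slope coordinate.** Define $\nu_k$ by
$$y_k=\frac{1-\nu_kz_k}{1-z_k}=1+(1-\nu_k)\frac{x_k-1}2. \tag{7}$$
By (6), $2y_k(y_{k+1}-1)=(y_k-1)^2+g_{k+1}-1$. Dividing by $(x_{k+1}-1)/2=(x_k-1)^2/(4x_k)$ gives
$$2y_k(1-\nu_{k+1})=(1-\nu_k)^2x_k+1-\lambda .$$
Hence, for an orbit starting on $C^+$,
$$\nu_0=\frac{y_0+\lambda}{y_0+1},\qquad \nu_{k+1}=\nu_k+\frac{\lambda-\nu_k^2}{2y_k}. \tag{8}$$
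Here $y_0\neq-1$ on $C^+$. These formulas also define $\nu_k$ at $z_0=0$.

**Proof of C(2).** Suppose $C^+\subset\mathcal A^+$. Then no $y_k$ vanishes, so each $\nu_k$ is holomorphic in $z_0\in\mathbb D$.

On a circle $|z_0|=\rho<1$ we have $y_k\to1$ uniformly. By (7), $|1-\nu_k|\le\rho^{-2^k}$ on this circle for large $k$. The maximum principle gives the same bound at $z_0=0$.

Put $m_k=(1-\nu_k(0))/2$ and $c=(1-\lambda)/4$. Since $y_k(0)=1$, formula (8) gives $m_0=c$ and $m_{k+1}=m_k^2+c$. Letting $\rho\to1$, we obtain $\limsup2^{-k}\log|m_k|\le0$. So $c$ lies in the Mandelbrot set. ∎

**End of the proof of Theorem A(4).** Take $\lambda=-1/2$. Then $c=3/8$ is outside the Mandelbrot set, so $(*)$ holds at the two roots on $x=1$. It holds at the other two roots by the proof of A(3). Hence it holds at all $2^n$ roots of the system (3).

A compact loop in a basin stays in the corresponding basin under a small change of $F$, and the winding number of $J$ along it is unchanged. So $(*)$ persists for all nearby systems. ∎

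## 5. Real parameters give balls: Theorem C(3)

**Lemma 4.** *Let $0\le\theta<\pi/2$. Let $g_1,g_2,\dots$ be a finite or infinite sequence of nonzero numbers with $2\theta\ge\arg g_1\ge\arg g_2\ge\dots\ge0$. Suppose $y_0\neq0$ and $\arg g_1-\theta\le\arg y_0\le\theta$. Then the recursion $y_{k}=\frac12(y_{k-1}+g_{k}/y_{k-1})$ is well defined, and*
$$\operatorname{Re}y_k\ge|g_k|^{1/2}\cos\theta\qquad(k\ge1).$$

*Proof.* The sectors $S_k=\{y\neq0:\arg g_k-\theta\le\arg y\le\theta\}$ are convex, increase with $k$, and lie in $|\arg y|\le\theta$. The map $y\mapsto g_k/y$ preserves $S_k$. By induction, $y_{k-1}$, $g_k/y_{k-1}$ and $y_k$ all lie in $S_k$. The bound follows from the inequality of arithmetic and geometric means. ∎

Let $\lambda=\mu^2$ with $0<\mu<1$. Define
$$w_k=2y_k-\nu_k=1+(1-\nu_k)x_k,\qquad L(w)=\frac1{2\mu}\log\left|\frac{w+\mu}{w-\mu}\right|,$$
allowing infinite values of $L$. Formula (8) gives
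$$\nu_0\pm\mu=\frac{(1\pm\mu)(y_0\pm\mu)}{y_0+1},\qquad \nu_{k+1}\pm\mu=\frac{(\nu_k\pm\mu)(w_k\pm\mu)}{2y_k}.$$
So the numbers $h_k=L(\nu_k)-L(1)$ satisfy
$$h_0=L(y_0),\qquad h_{k+1}=h_k+L(w_k). \tag{9}$$

For $\gamma>0$, the set $\{L\ge\gamma\}$ is the closed disc with diameter $[\mu\tanh\mu\gamma,\ \mu\coth\mu\gamma]$. In particular, $D=\{L\ge L(1)\}$ has diameter $[\lambda,1]$. We will show that $\nu_k\in D$ for all $k$.

Note that $L(1)\ge1$, and that
$$L(w)=-\frac1{4\mu}\log\Big(1-\frac{4\mu\operatorname{Re}w}{|w+\mu|^2}\Big)\ge\frac{\operatorname{Re}w}{|w+\mu|^2}. \tag{10}$$

**Lemma 5.** *Let $w=1+(1-\nu)iX$, with $X$ real and nonzero.*

*(a) If $\nu\in D$, then $L(w)\ge1-|X|/2$.*

*(b) Let $\rho$ be the radius of the disc $D'=\{L\ge L(1)+\frac34\}$, and put $\tau=1/(\rho|X|)$. If $\nu\in D'$, then $L(w)\ge-\frac49\max(\tau-\tau^2,0)$.*

*Proof.* (a) Put $d=(1-\lambda)/2$ and $\varepsilon=(1-\mu)/(1+\mu)$. The number $w+\mu$ lies in the disc with centre $1+\mu+idX$ and radius $d|X|$. Inverting this disc shows that
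$$\frac{w-\mu}{w+\mu}=1-\frac{2\mu}{w+\mu}$$
lies in the disc with centre $\varepsilon(1+i\mu X)$ and radius $\varepsilon\mu|X|$. Its modulus is therefore at most $\varepsilon(\sqrt{1+\mu^2X^2}+\mu|X|)\le\varepsilon e^{\mu|X|}$. Thus $L(w)\ge L(1)-|X|/2$.

(b) Put $a=\mu L(1)$, so that $\tanh a=\mu$, and put $b=3\mu/4$. On $D'$ we have $|\operatorname{Im}\nu|\le\rho$ and $1-\operatorname{Re}\nu\ge\delta$, where
$$\rho=\frac{\mu}{\sinh(2a+2b)},\qquad\delta=\mu\coth a-\mu\coth(a+b).$$
Hence
$$\frac\rho\delta=\frac{\sinh a}{2\cosh(a+b)\sinh b}\le\frac{\tanh a}{2b}=\frac23 .$$
Now $\operatorname{Re}w\ge1-\rho|X|$ and $|w+\mu|\ge|\operatorname{Im}w|\ge\delta|X|$. Apply (10). ∎

The curve $C^+$ is parametrized by $y_0$ in the domain
$$R=\{\operatorname{Re}y_0>0,\ \operatorname{Re}y_0^2>(1+\lambda)/2\}.$$
All the $x_k,y_k,\nu_k$ are rational functions of $y_0$. No $x_k$ or $y_k$ vanishes identically, since all equal $1$ at $y_0=1$.

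**Lemma 6.** *For all but countably many $y_0\in\partial R$, we have $h_k\ge0$ for every $k$.*

*Proof.* Discard $\infty$ and the countably many $y_0$ for which some $x_k$ or $y_k$ vanishes. Then $x_k=iX_k$ with $X_k$ real, and $X_{k+1}=\frac12(X_k-1/X_k)$.

We have $h_0>0$ by (10). Assume $h_0,\dots,h_k\ge0$. There are three cases.

*Case 1: $|X_k|\le2$.* Lemma 5(a) gives $h_{k+1}\ge h_k$.

*Case 2: $|X_0|,\dots,|X_k|$ all exceed $2$.* By complex conjugation we may assume $X_0>\dots>X_k>2$. Then $\arg g_0,\dots,\arg g_k$ decrease within $(0,\pi/2)$, and $|g_k|\ge\frac12$.

Lemma 4 with $\theta=\arg y_0<\pi/4$ gives $\operatorname{Re}y_k\ge\frac12$. For $k=0$ this bound is immediate. Since $\operatorname{Re}\nu_k\le1$, we get $\operatorname{Re}w_k\ge0$. So $h_{k+1}\ge h_k$ by (10).

*Case 3: for some $j$ with $1\le j\le k$, we have $|X_{j-1}|\le2$, while $|X_j|,\dots,|X_k|$ all exceed $2$.* The recursion for $X$ forces $|X_{j-1}|<\frac14$. We first check that $h_{j-1}\ge\frac14$.

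* If $j\ge2$, the recursion also forces $|X_{j-2}|\le\frac43$. Lemma 5(a) gives $h_{j-1}\ge\frac13$.
* If $j=1$, then $|y_0|\le1$ and $\operatorname{Re}y_0\ge\sqrt{(1+\lambda)/2}\ge(1+\mu)/2$. So (10) gives $h_0\ge1/(2+2\mu)\ge\frac14$.

Lemma 5(a) now gives $h_j\ge\frac14+\frac78=\frac98$.

For $j\le l\le k$, the numbers $\tau_l=1/(\rho|X_l|)$ at least double at each step. Let $\tau$ be the largest of them below $1$, or $0$ if there is none. Since $s-s^2$ increases on $[0,\frac12]$,
$$\sum_{l=j}^k\max(\tau_l-\tau_l^2,0)\le\sum_{i\ge0}\Big(\frac\tau{2^i}-\frac{\tau^2}{4^i}\Big)=2\tau-\tfrac43\tau^2\le\tfrac34 .$$
Apply Lemma 5(b) successively for $l=j,\dots,k$. Each time we obtain
$$h_{l+1}\ge\tfrac98-\tfrac49\cdot\tfrac34=\tfrac{19}{24}>\tfrac34,$$
so the hypothesis of Lemma 5(b) holds at the next step. In particular $h_{k+1}\ge0$. ∎

**Proof of C(3).** By Lemma 6 and continuity, every $\nu_k$ maps the boundary of $R$ in $\mathbb P^1$ into $D$. By the maximum principle, $\nu_k(R)\subset D$ whenever $\nu_k$ has no pole in $R$. This is the case for $k=0$.

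If $\nu_k(R)\subset D$, then $|\nu_kz_k|<1$ on $R$. So $y_k\ne0$ on $R$ by (7), and $\nu_{k+1}$ has no pole in $R$ by (8).

By induction, $|\nu_k|\le1$ on $R$ for all $k$. Since $z_k\to0$, formula (7) gives $y_k\to1$. Thus $C^+\subset\mathcal A_\lambda$. ∎

## 6. Proof of Theorem D(3)

By complex conjugation, assume $\operatorname{Im}\lambda\ge0$. All square roots in this section are principal. Put $\mu=\sqrt\lambda$ and $W=\widehat{\mathcal A}_\lambda$. By D(1), it suffices to prove $b_1(W)>0$.

Define an open set $G$ in the half-plane $\operatorname{Re}x>0$ as follows.

* If $\lambda$ is real, $G$ is the complement of $I=\{x>0:g(x)\le0\}$.
* If $\operatorname{Im}\lambda>0$, $G$ is the open first quadrant.

In both cases $g(G)$ misses $(-\infty,0]$. In the second case this even holds on $\overline G$. Indeed, the zero $(\lambda+1)/(\lambda-1)$ of $g$ lies in the lower half-plane. So the image of the closed upper half-plane is a convex set containing $1$ but not $0$.

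On the open set of chains in $W$ with $x_1\in G$, put
$$u=-y_0/\sqrt{g_1},\qquad\Sigma=\{u\in(0,\infty)\}.$$
By (6), $u\ne0$ and $u\circ\sigma_2=1/u$. On $\Sigma$ we have
$$y_1=-t\sqrt{g_1},\qquad t=\tfrac12(u+1/u)\ge1. \tag{11}$$

**Step 1: $\Sigma$ contains a fixed point of $\sigma_2$.** Apply Lemma 1, with $x$ and $y$ exchanged, to the roots $(1,1)$ and $(-1,\mu)$. It shows that
$$p_1=\Big(\frac{\mu-1}{2(\mu+1)},\ -\frac{1+\mu}2\Big)\in C$$
starts a chain converging to $(1,1)$. Its first coordinate lies in $G$, and $\sqrt{g_1}=(1+\mu)/2$. Any predecessor has $y_0=y_1$. The resulting chain $e$ is fixed by $\sigma_2$ and has $u=1$.

**Step 2: $\Sigma$ is closed in $W$.** Suppose not. Then some chain in $W$ is a limit of points of $\Sigma$ and has $x_1\in\partial G$. All $x_k$ with $k\geq1$ are then real and positive, and $x_2\ge x_3\ge\dots\ge1$. We show that $\operatorname{Re}y_k\le0$ for all $k\ge1$, contradicting $y_k\to1$.

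*Real $\lambda$.* Here $x_1\in I$. For $k\ge1$,
$$g_k\ge0\ \Longrightarrow\ g_{k+1}>0. \tag{12}$$
If $\lambda<-1$, this holds because $g>0$ on $[1,\infty)$. If $\lambda>1$, it holds because $x_1>1$ and $g_k$ strictly increases.

Suppose $g_1=0$. Taking limits in (11) gives $\operatorname{Re}y_1\le0$. All later $g_k$ are positive, so (6) forces $y_k\ne0$ and preserves $\operatorname{Re}y_k\le0$.

Suppose $g_1<0$. Taking limits in (11) shows that $y_1^2$ is real and at most $g_1$. We claim that the condition $y_k^2\le\min(0,g_k)$ passes from $k$ to $k+1$. If $y_k=0$, then $g_k\ge0$, while (6) gives $g_{k+1}=0$, contrary to (12). So $y_k\ne0$, the number $y_{k+1}$ is purely imaginary, and
$$y_{k+1}^2-g_{k+1}=(y_k-y_{k+1})^2\le0 .$$

*Nonreal $\lambda$ with $|\lambda+1|\le2$.* Let $\phi=\arg(1+\lambda)$ and $\psi=\arg(1-\bar\lambda)$. These are the angles at $-1$ and $1$ of the triangle with vertices $-1,1,\lambda$. The hypothesis says that $\psi$ is at most the angle at $\lambda$. Equivalently, $\psi+\phi/2\le\pi/2$.

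As $x$ increases from $1$, the argument of $\overline{g(x)}$ increases from $0$ and stays below $\psi$. We apply Lemma 4 to the sequence $-\bar y_1,-\bar y_2,\dots$ with coefficients $\bar g_2,\bar g_3,\dots$. By (11), its initial term has argument $\eta=\frac12\arg\bar g_1$.

* If $x_1\ge1$, take $\theta=\eta$.
* If $x_1<1$, then $g_1$ lies between $1$ and $(1+\lambda)/2$, so $-\phi/2<\eta<0$. Take $\theta=\arg\bar g_2-\eta<\psi+\phi/2\le\pi/2$.

In both cases Lemma 4 gives $\operatorname{Re}y_k<0$. So $\Sigma$ is closed.

**Step 3: a nontrivial class.** Let $O$ be the set where $x_1\in G$ and $u\notin(-\infty,0)$. It is an open $\sigma_2$-invariant neighbourhood of $\Sigma$, and it does not contain the root.

Since $\Sigma$ is closed, there is a continuous $\sigma_2$-invariant function $\chi:W\to[0,1]$ that equals $1$ on $\Sigma$ and has support in $O$. Define
$$\Phi=\frac{\operatorname{Arg}u+i\chi}{\operatorname{Arg}u-i\chi}\ \text{ on }O,\qquad\Phi=1\ \text{ elsewhere}.$$
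The function $\operatorname{Arg}u$ vanishes only on $\Sigma$, so $\Phi:W\to\mathbb C^*$ is continuous. It satisfies $\Phi\circ\sigma_2=1/\Phi$. It equals $1$ at the root and $-1$ at $e$. Lemma 2 gives $b_1(W)>0$. ∎
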